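\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Factoriality of \lowercase{$q$}-Araki-Woods algebras]{A short proof of the factoriality of $q$-deformed Araki-Woods von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-commutation relations, von Neumann algebras, dual operators}
\subjclass[2010]{Primary 46L10; Secondary 46L54, 46L65.}

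\begin{abstract}
We give an elementary proof that $\Gamma_q(\CH_\R,U_t)''$ is a factor for all $q\in(-1,1)$ when $\dim(\CH_\R)\geq 2$, and that the centralizer of the vacuum state is irreducible exactly when the almost periodic part of $(U_t)$ has dimension at least two. The argument rests on one explicit bounded operator on the $q$-Fock space.
\end{abstract}

\maketitle

\section{Introduction}

Let $(U_t)$ be a strongly continuous orthogonal representation of $\R$ on a real Hilbert space $\CH_\R$ and let $-1<q<1$. Hiai \cite{Hiai} attached to these data a von Neumann algebra $M_q=\Gamma_q(\CH_\R,U_t)''$ with a distinguished state $\varphi$. For trivial $(U_t)$ it is the $q$-Gaussian algebra of \cite{BS,BKS}, and for $q=0$ it is Shlyakhtenko's free Araki-Woods algebra \cite{Sh}.

The factoriality of $M_q$ was obtained in stages. Ricard \cite{Ri} settled the $q$-Gaussian case. After Hiai's first results, Bikram and Mukherjee \cite{BM} and Skalski and Wang \cite{SW} treated representations with a fixed vector or a weakly mixing part. What remained was $\CH_\R=\R^2\oplus\CK_\R$, with $U_t$ acting on $\R^2$ as the rotation by $t\log\lambda$ for some $0<\lambda<1$. In this situation the main theorem of Bikram, Mukherjee, Ricard and Wang \cite{BMRW} makes three assertions. The centralizer $M_q^\varphi$ is irreducible if $\CK_\R=0$, $q\neq0$ and $\lambda$ is below a threshold depending on $q$. The algebra $M_q$ is a factor if $\CK_\R\neq0$. Finally, $M_q^\varphi$ is irreducible if the almost periodic part $\CH_\R^{ap}$ has dimension at least five. Their proof computes weak limits of products of left and right Wick words.

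Kumar, Skalski and Wasilewski \cite{KSW} then removed the restriction on $\lambda$. They extend the combinatorial construction of dual and conjugate systems of Miyagawa and Speicher \cite{MS} and apply Nelson's theorem \cite{Ne} on eigenoperators with finite free Fisher information, which builds on work of Dabrowski \cite{Da}. More recently Kumar, Lu and Wang \cite{KLW}, following Amrutam, Jekel and Wasilewski \cite{AJW}, used Lipschitz conjugate variables to show that the dual operators are bounded. They deduce a spectral gap in $L^2(M_q^\varphi)$, in the two-dimensional case, for polynomials in $x^*x$ and $xx^*$, where $x$ is the generator attached to the plane.

The purpose of this paper is to give a direct proof. We write down a norm convergent series $D$ such that
\[
[D,x]=0,\qquad [D,x^*]=P,
\]
where $P$ is the projection onto the vacuum. Then $[D,x^*x]=Px$, and this vanishes on every subspace $E_d$, $d\geq0$, of a natural $\Z$-grading of the Fock space. There $D$ behaves as if it commuted with $x^*x$. As $x^*x$ has no eigenvalues, a compactness argument shows that $D$ also commutes, on $E_d$, with any element $z\in M_q$ of degree $-d$ that commutes with $x^*x$. If $z$ commutes with $xx^*$ too, it commutes on $E_d$ with the rank-one operator $[D,xx^*]=xP$, and so it is a scalar.

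No Wick formula, partitions, conjugate variables or closable derivations are needed, and no earlier factoriality result is used. The argument is the same for all $q$, $\lambda$ and $\CK_\R$. It yields the following statement, whose first part contains all three assertions of \cite{BMRW}.

\medskip
\noindent\textbf{Theorem}: Let $-1<q<1$ and $\dim(\CH_\R)\geq2$.
\begin{enumerate}
\item If $\CH_\R=\R^2\oplus\CK_\R$ and $U_t$ rotates $\R^2$ by $t\log\lambda$, where $0<\lambda\leq1$, then $(M_q^\varphi)'\cap M_q=\C1$. In particular $M_q^\varphi$ and $M_q$ are factors.
\item The centralizer is irreducible if and only if $\dim(\CH_\R^{ap})\geq2$.
\item $M_q$ is a factor for every $(U_t)$.
\end{enumerate}
\medskip

What we claim as new is the proof, and several of its ingredients have a history. Dual operators were introduced by Voiculescu \cite{Vo}. On the Fock space of the plane, $D$ belongs to the span of the dual system of \cite{MS,KSW}, and its coefficients already occur in the formulas for conjugate variables given there. Excluding atoms by a dual operator or a derivation is an idea from \cite{CS,MSW}, used for eigenoperators in \cite{Ne}. Testing a relative commutant against unitaries that tend weakly to zero goes back, for these algebras, to \cite{Ri}, and playing a derivation against a diffuse element is the method of \cite{Da,Ne}. Our contribution is the operator form of $D$, which gives its boundedness and its commutation relations in a few lines, and the short passage from $D$ to irreducibility.

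Notation and standard facts are collected in \S\ref{prelim}. In \S\ref{tech} we construct $D$ and derive its two consequences. Part (1) of the theorem is proved in \S\ref{fact}, and the other two parts in \S\ref{rest}.

\section{Preliminaries}\label{prelim}

Hilbert spaces are separable and inner products are linear in the second variable. The facts recalled in \S\ref{constr} and \S\ref{modular} can be found in \cite{BS,Sh,Hiai}.

\subsection{Hiai's Construction}\label{constr}
Write $U_t=A^{it}$ on the complexification $\CH_\C$ of $\CH_\R$, and let $\CH$ be the completion of $\CH_\C$ for $\langle\xi,\eta\rangle=\langle\frac{2}{1+A^{-1}}\xi,\eta\rangle_{\CH_\C}$. Orthogonal invariant subspaces of $\CH_\R$ remain orthogonal in $\CH$. We abbreviate $\xi_1\otimes\cdots\otimes\xi_n$ to $\xi_1\cdots\xi_n$. The $q$-Fock space $\CF_q(\CH)$ is the completion of the space $\C\Omega\oplus\bigoplus_{n\geq1}\CH^{\otimes n}$ of finite tensors for the inner product
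\[
\langle\xi_1\cdots\xi_n,\eta_1\cdots\eta_m\rangle_q=\delta_{n,m}\sum_{\pi\in S_n}q^{\mathrm{inv}(\pi)}\prod_{k=1}^n\langle\xi_k,\eta_{\pi(k)}\rangle .
\]
The left and right creation operators $\ell(\xi)\zeta=\xi\otimes\zeta$ and $r(\xi)\zeta=\zeta\otimes\xi$ are bounded. Their adjoints vanish on $\Omega$ and satisfy
\begin{align*}
\ell(\xi)^*\xi_1\cdots\xi_n&=\sum_{k=1}^nq^{k-1}\langle\xi,\xi_k\rangle\,\xi_1\cdots\widehat{\xi_k}\cdots\xi_n,\\
r(\xi)^*\xi_1\cdots\xi_n&=\sum_{k=1}^nq^{n-k}\langle\xi,\xi_k\rangle\,\xi_1\cdots\widehat{\xi_k}\cdots\xi_n,
\end{align*}
where the hat marks an omitted letter. The algebra $M_q$ is generated by the operators $s(\xi)=\ell(\xi)+\ell(\xi)^*$, $\xi\in\CH_\R$. The vector $\Omega$ is cyclic and separating for $M_q$, and $\varphi=\langle\Omega,\cdot\,\Omega\rangle_q$.

\subsection{Modular Theory}\label{modular}
The modular group of $\varphi$ is given by $\Delta^{it}=\bigoplus_nU_{-t}^{\otimes n}$, so that $\sigma_t^\varphi(s(\xi))=s(U_{-t}\xi)$. Its fixed point algebra $M_q^\varphi$ contains the center of $M_q$, and $\varphi(u^*yu)=\varphi(y)$ for all $y\in M_q$ and all unitaries $u\in M_q^\varphi$.

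The space $\CH_\R$ splits into a weakly mixing part and an almost periodic part $\CH_\R^{ap}$. The latter is a direct sum of fixed lines and of planes on which $U_t$ is a rotation by $t\log\lambda$, for various $\lambda\in(0,1)$.

\subsection{Notations and commutation relations}
Let $P$ be the projection onto $\C\Omega$, and let $q^N$ act as $q^n$ on $\CH^{\otimes n}$, with the convention $0^0=1$. The \emph{free} right annihilation operator $R(\xi)$ is defined by
\[
R(\xi)\Omega=0,\qquad R(\xi)\,\xi_1\cdots\xi_n=\langle\xi,\xi_n\rangle\,\xi_1\cdots\xi_{n-1}.
\]
The next fact is known; it follows from an inequality of Bo\.zejko \cite{Bo}, see \cite[Lemma 2.2]{MS}. For completeness we prove it, by a factorization of Zagier's type \cite{Za}.

\begin{Lemma}\label{bounded}
For every $\xi\in\CH$, the operator $R(\xi)$ is bounded on $\CF_q(\CH)$.
\end{Lemma}

\begin{proof}
Fix a finite-dimensional subspace $\CH_0\subseteq\CH$. On $\CH_0^{\otimes n}$, $n\geq1$, put
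\[
Q_n\,\xi_1\cdots\xi_n=\sum_{k=1}^nq^{n-k}\,\xi_1\cdots\widehat{\xi_k}\cdots\xi_n\xi_k,\qquad C_n\,\xi_1\cdots\xi_n=\xi_2\cdots\xi_n\xi_1 .
\]
For $n\geq2$ we have $Q_n(1-q^{n-1}C_n)=(1-q^nC_{n-1}\otimes1)(1\otimes Q_{n-1})$, since both sides send $\xi_1\cdots\xi_n$ to
\[
\sum_{k=2}^nq^{n-k}\big(\xi_1\xi_2\cdots\widehat{\xi_k}\cdots\xi_n\xi_k-q^n\,\xi_2\cdots\widehat{\xi_k}\cdots\xi_n\xi_1\xi_k\big).
\]
For the undeformed tensor norm each $C_n$ is unitary, and $Q_1=1$. By induction $Q_n$ is invertible, and in that norm $Q_n^{-1}$ is bounded by $\kappa=\prod_{k\geq1}\frac{1+|q|^k}{1-|q|^k}$. So the spectral radius of $Q_n^{-1}$ is at most $\kappa$. Now $Q_n=\sum_fr(f)r(f)^*$, where $f$ runs over an orthonormal basis of $\CH_0$. Thus $Q_n$ is self-adjoint for $\langle\cdot,\cdot\rangle_q$, and $Q_n^{-1}$ is bounded by $\kappa$ in the deformed norm as well. As $R(\xi)=r(\xi)^*Q_n^{-1}$ on $\CH_0^{\otimes n}$ and different tensor powers are orthogonal, $\norm{R(\xi)}\leq\kappa\norm{r(\xi)}$.
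\end{proof}

For $\xi,\eta\in\CH$ we have
\begin{align}
[r(\xi)^*,\ell(\eta)]&=\langle\xi,\eta\rangle q^N,&[r(\xi)^*,\ell(\eta)^*]&=0,\label{relr}\\
[R(\xi),\ell(\eta)]&=\langle\xi,\eta\rangle P,&[R(\xi),\ell(\eta)^*]&=q\,q^NR(\xi)R(\eta).\label{relR}
\end{align}
Indeed, $r(\xi)$ commutes with $\ell(\eta)$, which gives the vanishing commutator. In each of the other three, all terms cancel on a simple tensor except one. On the left this is the term in which the letter $\eta$ just created is removed. In the last relation it is the term in which $\ell(\eta)^*$ removes the last letter. Finally, if $X$ is a product of $k\geq1$ operators of the form $r(\xi)^*$ or $R(\xi)$, then $X$ shortens tensors by $k$ letters, so
\begin{equation}\label{lower}
XP=0,\qquad Xq^N=q^k\,q^NX.
\end{equation}

\section{Technical Analysis}\label{tech}

In this section and the next, $\CH_\R=\R^2\oplus\CK_\R$ and $U_t$ rotates $\R^2$ by $t\log\lambda$, with $0<\lambda\leq1$. The vectors
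\[
e_1=\frac{\sqrt{1+\lambda}}{2}\begin{pmatrix}1\\ i\end{pmatrix},\qquad e_2=\frac{\sqrt{1+\lambda^{-1}}}{2}\begin{pmatrix}1\\-i\end{pmatrix}
\]
are orthonormal in $\CH$, with $U_te_1=\lambda^{-it}e_1$ and $\overline{e_1}=\sqrt\lambda\,e_2$. Write $\ell_j=\ell(e_j)$ and
\[
x=s(\operatorname{Re}e_1)+is(\operatorname{Im}e_1)=\ell_1+\sqrt\lambda\,\ell_2^*,\qquad a=x^*x.
\]
Then $\sigma_t^\varphi(x)=\lambda^{it}x$. Hence $a$ and $xx^*$ lie in $M_q^\varphi$, and the KMS condition reads
\begin{equation}\label{kms}
\varphi(xy)=\lambda\,\varphi(yx),\qquad y\in M_q.
\end{equation}

\subsection{The dual operator}
For $j\in\{1,2\}$ let $j'=3-j$, and put $\mu_1=\lambda^{1/2}$, $\mu_2=\lambda^{-1/2}$. The operators $x_j=\ell_j+\mu_j\ell_{j'}^*$ are then $x_1=x$ and $x_2=\mu_2x^*$. Set
\[
R_j=R(e_j),\qquad B_j=\mu_{j'}\,r(e_{j'})^*.
\]

\begin{Lemma}\label{dual}
There is an operator $D$ in the norm closed algebra generated by $R_1,R_2,B_1,B_2$ such that $[D,x]=0$ and $[D,x^*]=P$.
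\end{Lemma}

\begin{proof}
Put $D_0=R_2$ and, for $m\geq1$,
\[
D_m=\sum_{j_1,\ldots,j_m\in\{1,2\}}B_{j_1}\cdots B_{j_m}\,R_2\,R_{j_1}\cdots R_{j_m}.
\]
Let $\alpha_m=(-1)^mq^{m(m+1)/2}$, so that $\alpha_0=1$ and $\alpha_{m+1}=-q^{m+1}\alpha_m$. By Lemma \ref{bounded}, $\norm{D_m}$ grows at most geometrically. Therefore
\[
D=\mu_2\sum_{m\geq0}\alpha_mD_m
\]
converges in norm. Fix $i\in\{1,2\}$ and define, for $m\geq0$,
\[
T_m=\mu_i\,q^N\sum_{k=0}^mq^k\sum_{j_1,\ldots,j_m}B_{j_1}\cdots B_{j_m}\,R_2\,R_{j_1}\cdots R_{j_k}\,R_{i'}\,R_{j_{k+1}}\cdots R_{j_m}.
\]
We claim that
\begin{equation}\label{two}
[D_{m+1},\ell_i]=T_m,\qquad[D_m,\mu_i\ell_{i'}^*]=q^{m+1}T_m .
\end{equation}
Expand both commutators by the Leibniz rule, using \eqref{relr}--\eqref{lower}.

In the first one, a factor $R_j$ contributes a multiple of $P$, which is killed by the factors on its left. The $(k+1)$-st factor $B_j$ contributes only when $j=i'$, and is then replaced by $\mu_iq^N$. Moving $q^N$ to the front costs $q^k$. After the remaining $m$ indices are renumbered, this is the $k$-th term of $T_m$.

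In the second one, the factors $B_j$ contribute nothing. The $(k+1)$-st of the $m+1$ factors $R_j$ is replaced by $\mu_iq\,q^NR_jR_{i'}$. Moving $q^N$ to the front costs $q^{m+k}$, which gives $q^{m+1}$ times the $k$-th term of $T_m$. This proves \eqref{two}.

Consequently
\[
\sum_{m\geq0}\alpha_m[D_m,x_i]=[R_2,\ell_i]+\sum_{m\geq0}(\alpha_{m+1}+q^{m+1}\alpha_m)T_m=\delta_{i,2}P .
\]
As $x_1=x$ and $x_2=\mu_2x^*$, the lemma follows.
\end{proof}

We record the two resulting identities
\begin{equation}\label{quad}
[D,a]=Px,\qquad[D,xx^*]=xP .
\end{equation}

\subsection{Diffuseness and mixing}

\begin{Lemma}\label{diffuse}
The operator $a$ has no eigenvalues. Hence $C^*(1,a)$ contains a unitary $u$ such that $u^n\to0$ in the weak operator topology.
\end{Lemma}

\begin{proof}
For $y,y'\in M_q$, the operator $yPy'$ is $\zeta\mapsto\langle y'^*\Omega,\zeta\rangle_q\,y\Omega$. Since $\Omega$ is separating, it vanishes only if $y=0$ or $y'=0$.

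Let $p$ be the projection onto an eigenspace of $a$. Then $pPxp=p[D,a]p=0$, so $xp=0$. It thus suffices to show that $x$ is injective. Let $p_0,p_1\in M_q$ be the projections onto $\ker x$ and $\ker x^*$. As $p_0x^*=0=x^*p_1$, we get $p_0Pp_1=p_0[D,x^*]p_1=0$, so $p_0=0$ or $p_1=0$. Taking $y=(a+\varepsilon)^{-1}x^*$ in \eqref{kms} and letting $\varepsilon\downarrow0$ gives
\[
1-\varphi(p_1)=\lambda\big(1-\varphi(p_0)\big).
\]
Since $\lambda\leq1$, this shows $\varphi(p_0)\leq\varphi(p_1)$. So $p_0=0$ in either case.

The distribution function $F$ of $a$ with respect to $\varphi$ is therefore continuous, and $F(a)$ is uniformly distributed on $[0,1]$. Let $u=\exp(2\pi iF(a))$. The vectors $u^n\Omega$ are orthonormal, so $u^ny'\Omega=y'u^n\Omega\to0$ weakly for $y'\in M_q'$. It remains to recall that $M_q'\Omega$ is dense.
\end{proof}

We now introduce the grading. Let $v_t$ be the unitary of $\CH$ which multiplies $e_1$ by $e^{it}$, multiplies $e_2$ by $e^{-it}$, and fixes $\{e_1,e_2\}^\perp$. Put $V_t=\bigoplus_nv_t^{\otimes n}$. Then $\theta_t=\operatorname{Ad}V_t$ satisfies $\theta_t(x)=e^{it}x$ and fixes $s(\xi)$ for $\xi\in\CK_\R$. As these operators generate $M_q$, we obtain an action $\theta$ of the circle on $M_q$. For $d\in\Z$ let
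\[
E_d=\{\zeta\in\CF_q(\CH):V_t\zeta=e^{idt}\zeta\text{ for all }t\}.
\]
Thus $d$ is the number of letters $e_1$ minus the number of letters $e_2$, and finite tensors are dense in $E_d$. Each $E_d$ reduces $a$ and $xx^*$. Since $\Omega\in E_0$ and $xE_d\subseteq E_{d+1}$, the operator $[D,a]=Px$ vanishes on $E_d$ when $d\geq0$. Approximating $u^n$ by polynomials in $a$, we conclude that
\begin{equation}\label{commute}
Du^n\zeta=u^nD\zeta\qquad(\zeta\in E_d,\ d\geq0,\ n\geq1).
\end{equation}

\begin{Lemma}\label{mixing}
Let $z\in M_q$, $d\geq0$ and $\zeta\in E_d$. Then $\norm{[D,z]u^n\zeta}_q\to0$.
\end{Lemma}

\begin{proof}
We may assume that $\zeta$ is a finite tensor. Suppose first that $z$ is a polynomial in $s(\xi_1),\ldots,s(\xi_k)$. Let $\CH_0$ be the span of $e_1$, $e_2$, the $\xi_j$ and the letters of $\zeta$. The subspace $\CF_q(\CH_0)$ is invariant under $u$, $R_j$, $B_j$ and the $s(\xi_j)$. On this subspace $P$ and $q^N$ are compact, because $\dim(\CH_0)<\infty$. By \eqref{relr} and \eqref{relR}, the restrictions of $R_j$ and $B_j$ commute with that of $z$ modulo compact operators. Hence $[D,z]$ is compact on $\CF_q(\CH_0)$, and the claim follows from $u^n\zeta\to0$ weakly.

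For general $z$, Kaplansky's theorem provides a bounded net of polynomials $z_\iota$ such that $y_\iota=z-z_\iota\to0$ strongly. Since $u\in M_q^\varphi$, we have for $y'\in M_q'$
\[
\norm{y_\iota u^ny'\Omega}_q\leq\norm{y'}\,\norm{y_\iota u^n\Omega}_q=\norm{y'}\,\norm{y_\iota\Omega}_q .
\]
By density of $M_q'\Omega$, it follows that $\sup_n\norm{y_\iota u^n\eta}_q\to0$ for every $\eta\in\CF_q(\CH)$. By \eqref{commute},
\[
[D,y_\iota]u^n\zeta=D\,y_\iota u^n\zeta-y_\iota u^nD\zeta ,
\]
and this tends to $0$ uniformly in $n$. The general case thus follows from the polynomial one.
\end{proof}

\section{Factoriality}\label{fact}

We keep the setting of \S\ref{tech}. Since $x^*x$ and $xx^*$ belong to $M_q^\varphi$, the following result implies part (1) of the main theorem.

\begin{Theorem}\label{main}
For all $-1<q<1$, $0<\lambda\leq1$ and $\CK_\R$, we have
\[
\{x^*x,\,xx^*\}'\cap M_q=\C1 .
\]
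\end{Theorem}

\begin{proof}
The von Neumann algebra on the left is invariant under $\theta$, so it is generated by the Fourier components of its elements. It is also closed under adjoints. It is therefore enough to consider an element $z$ of it such that $\theta_t(z)=e^{-idt}z$ for some $d\geq0$. Then $zE_d\subseteq E_0$ and $z^*\Omega\in E_d$.

Let $\zeta\in E_d$. Applying \eqref{commute} to $z\zeta\in E_0$ and to $\zeta$, and using $zu=uz$, we get $[D,z]u^n\zeta=u^n[D,z]\zeta$. The left side tends to $0$ by Lemma \ref{mixing}, and the right side has constant norm. Hence
\[
[D,z]=0\quad\text{on }E_d .
\]
Now $xx^*$ preserves $E_d$ and commutes with $z$. By \eqref{quad} and the Jacobi identity,
\[
[xP,z]=\big[[D,xx^*],z\big]=\big[[D,z],xx^*\big]=0\quad\text{on }E_d .
\]
If $\zeta\in E_d$ is orthogonal to $\Omega$, this gives $0=xPz\zeta=\langle z^*\Omega,\zeta\rangle_q\,e_1$. So the vector $z^*\Omega\in E_d$ is orthogonal to $E_d\cap\Omega^\perp$, which means that $z^*\Omega\in\C\Omega$. As $\Omega$ is separating, $z$ is a scalar.
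\end{proof}

\begin{Remark}
The three assertions of \cite{BMRW} recalled in the introduction are the special cases $\CK_\R=0$, $\CK_\R\neq0$ and $\dim(\CH_\R^{ap})\geq5$ of Theorem \ref{main}. The choice $\lambda=1$ gives Ricard's theorem \cite{Ri}.
\end{Remark}

\section{The Centralizer of an Arbitrary Representation}\label{rest}

It remains to consider representations without an invariant plane. These are known from \cite{Hiai,BM,SW}, and we add the short argument to complete parts (2) and (3) of the main theorem.

\begin{Theorem}
Let $\dim(\CH_\R)\geq2$. Then $M_q$ is a factor, and $(M_q^\varphi)'\cap M_q=\C1$ if and only if $\dim(\CH_\R^{ap})\geq2$.
\end{Theorem}

\begin{proof}
If $\dim(\CH_\R^{ap})\geq2$, then $\CH_\R$ contains a rotation plane or two orthogonal fixed lines, and Theorem \ref{main} applies.

Suppose that $\dim(\CH_\R^{ap})\leq1$. A tensor product of unitary groups has no invariant vector if one factor is weakly mixing. So by \S\ref{modular}, $M_q^\varphi\Omega$ lies in the Fock space over $\CH_\R^{ap}+i\CH_\R^{ap}$. If $\CH_\R^{ap}=0$, then $M_q^\varphi=\C1$. This subalgebra is not irreducible, and $M_q$ is a factor because its center lies in $M_q^\varphi$.

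Let now $\CH_\R^{ap}=\R\xi$ with $\xi\neq0$. Then $vN(s(\xi))\subseteq M_q^\varphi$, and the trace preserving conditional expectation onto this subalgebra is the identity, since both algebras have the same $L^2$-space $\CF_q(\C\xi)$. Thus $M_q^\varphi=vN(s(\xi))$ is abelian and non-trivial, hence not irreducible. Let $z$ be central in $M_q$, so that $z\in vN(s(\xi))$, and put $\zeta=z\Omega\in\CF_q(\C\xi)$. Choose $\eta\neq0$ in the weakly mixing part of $\CH_\R$. Then $\eta\perp\xi$ in $\CH$, so $\ell(\eta)^*\zeta=0$, and by \eqref{relr} the operator $r(\eta)$ commutes with $s(\xi)$, hence with $z$. Therefore
\[
\zeta\otimes\eta=r(\eta)z\Omega=z\eta=zs(\eta)\Omega=s(\eta)\zeta=\eta\otimes\zeta .
\]
As $\xi^{\otimes n}\otimes\eta\neq\eta\otimes\xi^{\otimes n}$ for $n\geq1$, we get $\zeta\in\C\Omega$, and $z$ is a scalar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJW} T. Amrutam, D. Jekel and M. Wasilewski, \emph{Simplicity of $q$-Gaussian $C^*$-algebras}, arXiv:2606.10723.

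\bibitem{BM} P. Bikram and K. Mukherjee, \emph{Generator masas in $q$-deformed Araki-Woods von Neumann algebras and factoriality}, J. Funct. Anal. 273 (2017), 1443--1478.

\bibitem{BMRW} P. Bikram, K. Mukherjee, \'E. Ricard and S. Wang, \emph{On the factoriality of $q$-deformed Araki-Woods von Neumann algebras}, Comm. Math. Phys. 398 (2023); arXiv:2203.06366.

\bibitem{Bo} M. Bo\.zejko, \emph{Completely positive maps on Coxeter groups and the ultracontractivity of the $q$-Ornstein-Uhlenbeck semigroup}, Banach Center Publ. 43 (1998), 87--93.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997), 129--154.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. 137 (1991), 519--531.

\bibitem{CS} I. Charlesworth and D. Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. 271 (2016), 2274--2292.

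\bibitem{Da} Y. Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. 258 (2010), 3662--3674.

\bibitem{Hiai} F. Hiai, \emph{$q$-deformed Araki-Woods algebras}, Operator algebras and mathematical physics (Constan\c ta, 2001), Theta, Bucharest, 2003, 169--202.

\bibitem{KLW} M. Kumar, X.-Q. Lu and S. Wang, \emph{Selflessness of $q$-Araki-Woods $C^*$-algebras}, arXiv:2611.39154.

\bibitem{KSW} M. Kumar, A. Skalski and M. Wasilewski, \emph{Full solution of the factoriality question for $q$-Araki-Woods von Neumann algebras via conjugate variables}, Comm. Math. Phys. 402 (2023); arXiv:2301.08619.

\bibitem{MSW} T. Mai, R. Speicher and M. Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. 304 (2017), 1080--1107.

\bibitem{MS} A. Miyagawa and R. Speicher, \emph{A dual and conjugate system for $q$-Gaussians for all $q$}, Adv. Math. 413 (2023); arXiv:2203.00547.

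\bibitem{Ne} B. Nelson, \emph{On finite free Fisher information for eigenvectors of a modular operator}, J. Funct. Anal. 273 (2017); arXiv:1604.03900.

\bibitem{Ri} \'E. Ricard, \emph{Factoriality of $q$-Gaussian von Neumann algebras}, Comm. Math. Phys. 257 (2005), 659--665.

\bibitem{Sh} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. 177 (1997), 329--368.

\bibitem{SW} A. Skalski and S. Wang, \emph{Remarks on factoriality and $q$-deformations}, Proc. Amer. Math. Soc. 146 (2018), 3813--3823.

\bibitem{Vo} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V}, Invent. Math. 132 (1998), 189--227.

\bibitem{Za} D. Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. 147 (1992), 199--210.

\end{thebibliography}

\end{document}
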